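\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\bbZ}{\mathbb Z}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\wh}{\widehat}

\begin{document}
\title[L\'evy processes embedded without extra randomness]{L\'evy processes that can be embedded\\ in a Brownian motion\\ without extra randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar and Warren [arXiv:2612.33180] ask which L\'evy processes are regenerative time changes of a Brownian motion in its natural filtration. We give the answer for a class that contains all symmetric L\'evy processes attracted to the normal law at small times: apart from multiples of a Brownian motion, such a process can be embedded if and only if it has no Brownian component. The symmetric L\'evy measure is subject to a growth condition only and may be purely atomic. We also prove, for an arbitrary L\'evy process, that an independent Poisson noise used by a driftless regenerative embedding can always be dispensed with.
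\end{abstract}

\maketitle

%=======
\section{Introduction and Main Result}
\label{sec:i}
By a theorem of Monroe~\cite{Monroe:78}, every real L\'evy process has the law of $(B_{T_s})_{s\geq0}$, where $B$ is a Brownian motion and $(T_s)$ is an increasing family of stopping times. The filtration may be larger than the one generated by~$B$. Vidmar and Warren~\cite{VW} ask when this can be avoided, the time change being regenerative in the sense recalled below. They show that a Brownian component is an obstruction, and they leave open which of the remaining L\'evy processes can be embedded. We prove that there is no further obstruction for symmetric processes with sufficiently many small jumps:

\begin{theorem}
\label{th:i1}
Let $X$ be a L\'evy process with $\EE e^{iuX_s}=e^{s\psi(u)}$,
$$
\psi(u)=-\frac{\sigma^2u^2}2+\int(\cos uy-1)\,\nu(dy)+\int(e^{iuy}-1)\,\mu(dy),
$$
where $\nu$ is a symmetric L\'evy measure and $\mu$ is a finite measure on $\bbR\setminus\{0\}$. Assume that $F(x):=\sigma^2+\int_{|y|<x}y^2\,\nu(dy)$ is positive for all $x>0$ and that
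\begin{equation}
\label{eq:i1}
\limsup_{x\downarrow0}\frac{x^2\,\nu(|y|\geq x)}{F(x)}\leq\frac18.
\end{equation}

(i) If $\sigma=0$, then $X$ is embedded by a regenerative time change in the natural filtration of~$B$.

(ii) If $\sigma\neq0$, then such a time change exists if and only if $\nu=\mu=0$.
\end{theorem}

Part~(ii) is Theorem~3.2 in~\cite{VW}, so it is part~(i) that has to be proved. The left-hand side of~\eqref{eq:i1} vanishes exactly when $X$ is attracted to the normal law at small times, see~\cite{DoneyMaller}. Further examples are given in Section~\ref{sec:ex}.

Let us fix the terminology. A \emph{noise} is a pair $W=(B,\xi)$, where $B$ is a Brownian motion and $\xi$ is an independent Poisson random measure on $(0,\infty)\times E$ with intensity $dt\,\Lambda(de)$. Here $\Lambda$ is a $\sigma$-finite measure on a standard Borel space~$E$. We work on the canonical space of $W$ with its augmented filtration $(\cF_t)$. The shift $\theta_t$ replaces $B$ by $B_{t+\cdot}-B_t$ and moves the points of $\xi$ later than $t$ back by~$t$. A \emph{regenerative time change} is a nondecreasing right-continuous family $T=(T_s)_{s\geq0}$ of finite stopping times, not identically zero, such that
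\begin{equation}
\label{eq:i2}
T_{s+u}=T_s+T_u\circ\theta_{T_s}\quad\text{a.s. for all }s,u\geq0.
\end{equation}
Then $(T,B_T)$ is a L\'evy process, and $T$ is a subordinator, which is strictly increasing by Blumenthal's law. We say that $T$ \emph{embeds} $X$ if $B_T$ has the law of~$X$. For $\Lambda=0$ we obtain the finite regenerative time changes \emph{in the natural filtration} of~\cite{VW}, see Remark~2.4 there.

The second result needs neither symmetry nor~\eqref{eq:i1}.

\begin{theorem}
\label{th:i2}
Suppose that a nonzero L\'evy process $X$ is embedded, for some noise, by a regenerative time change which is a subordinator without drift. Then $X$ is embedded by a regenerative time change in the natural filtration of~$B$.
\end{theorem}

Time changes with stationary independent increments go back to Monroe~\cite{Monroe:72}. With extra randomness allowed, they are studied by Simon~\cite{Simon} under the name of subordination in the wide sense. The sticky Brownian motion gives the basic example in which the extra randomness is really used, see \cite{Warren} and~\cite{VW}. In the natural filtration, Section~2 of~\cite{VW} provides embeddings by inverse local times of strong solutions of stochastic differential equations; these include spectrally one-sided stable processes. A second strategy proposed in~\cite{VW} is to approximate $X$ by simpler processes. Approximation is also the method of~\cite{Monroe:78}, but there the time changes converge only in law, and measurability with respect to $B$ may be lost. We need convergence in probability. We are not aware of an earlier result for the natural filtration that covers singular L\'evy measures under a growth condition alone.

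The proof of Theorem~\ref{th:i1} has three steps, which follow the preliminaries in Section~\ref{par:pre}. In Section~\ref{par:fin} we embed processes with finitely many jump sizes. As in Skorokhod's construction~\cite{Skorokhod}, each jump is an exit from a random interval. In our case the interval is widened, while the jump is in progress, at Poisson times on the clock of~$B$. In Section~\ref{par:stab} we show that, for this reason, small jumps have little influence on the times of large ones. In Section~\ref{par:lim} we pass to the limit. The resulting time change still uses the Poisson measure, which is removed by Theorem~\ref{th:i2}. That theorem is proved in Section~\ref{sec:rem}.

Let us stress that the question of Vidmar and Warren is not settled here in full. Theorem~\ref{th:i1} allows neither a drift nor an asymmetric part of infinite mass, and we do not claim that the constant $1/8$ is the best possible.

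%=======
\section{Proof of Theorem~\protect\ref{th:i1}}
\label{sec:p}
\subsection{Preliminaries on Regenerative Time Changes}
\label{par:pre}
For a finite stopping time $\tau$, the noise $\theta_\tau W$ is independent of $\cF_\tau$ and has the law of~$W$. This yields a continuity property of arbitrary measurable functionals.

\begin{lemma}
\label{lem:shift}
Let $\tau_n$, $\tau$ be finite stopping times, and let $Y_n$, $Y$ be random elements of a separable metric space. If $\tau_n\to\tau$ and $Y_n\to Y$ in probability, then $Y_n\circ\theta_{\tau_n}\to Y\circ\theta_\tau$ in probability.
\end{lemma}

\begin{proof}
All the shifts preserve $\PP$. We may therefore replace $Y_n$ by $Y$, then $Y$ by an indicator, and then the indicator by a bounded continuous function of finitely many variables $B_t$ and $\xi((0,t]\times C)$ with $\Lambda(C)<\infty$. For $B_t$ the claim follows from continuity of the paths. For $\xi((0,t]\times C)$, note that on $\{|\tau_n-\tau|\leq\eps\}$ the two counts differ only if $\xi$ has a point in $C$ within time $\eps$ after one of the stopping times $\tau_n\wedge\tau$ and $\tau_n\wedge\tau+t$. This has probability at most $2\eps\Lambda(C)$.
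\end{proof}

Let $\cA$ be the set of nondecreasing right-continuous maps $a\colon\bbR_+\to\bbR_+$. It is a complete separable metric space for
$$
d(a,a')=\int_0^\infty e^{-s}\big(1\wedge|a(s)-a'(s)|\big)\,ds.
$$
A similar integral metric on time changes is used in~\cite{GU}.

\begin{lemma}
\label{lem:closed}
Let $T^n$ be regenerative time changes converging in probability in $(\cA,d)$ to $T$. Suppose that $B_{T^n_s}\to X_s$ in law for all $s$, where $X$ is a nonzero L\'evy process. Then $T$ is a regenerative time change that embeds~$X$.
\end{lemma}

\begin{proof}
Along a subsequence, $T^n_s\to T_s$ a.s. for all $s$ in a set $D$ of full Lebesgue measure. By right-continuity all $T_s$ are stopping times. Lemma~\ref{lem:shift} gives~\eqref{eq:i2} when $s,u,s+u\in D$. For general $s$ and $u$, approximate from the right and apply Lemma~\ref{lem:shift} once more. Thus $B_T$ is a L\'evy process, and $B_{T_s}$ has the law of $X_s$ for $s\in D$.
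\end{proof}

Next we describe how to alter the jumps that occur at a finite rate. Let $T$ be a regenerative time change, and let $\Gamma\subset(0,\infty)\times\bbR$ be a Borel set to which the L\'evy measure of $Y:=(T,B_T)$ gives mass $q\in(0,\infty)$. Let $S$ be the time of the first jump of $Y$ in~$\Gamma$. Suppose that $\zeta\leq\tau$ are finite stopping times with $T_{S-}<\zeta\leq T_S$ and
\begin{equation}
\label{eq:p1}
\tau=T_s+\tau\circ\theta_{T_s}\quad\text{a.s. on }\{s<S\},\quad s\geq0.
\end{equation}
Define $T'$ recursively by
$$
T'_s=T_s\ \text{ for }s<S,\qquad T'_{S+u}=\tau+T'_u\circ\theta_\tau\ \text{ for }u\geq0.
$$
We say that $T'$ is $T$ \emph{restarted at} $\tau$. It consists of i.i.d. \emph{cycles}.

\begin{lemma}
\label{lem:restart}
The family $T'$ is a regenerative time change. Put $K=Y_S-Y_{S-}$ and $K'=(\tau,B_\tau)-Y_{S-}$. The characteristic exponents of $Y$ and $Y':=(T',B_{T'})$ are related by
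$$
\Psi'(u)=\Psi(u)+q\big(\EE e^{i\langle u,K'\rangle}-\EE e^{i\langle u,K\rangle}\big),\quad u\in\bbR^2.
$$
In particular, $T$ and $T'$ have the same drift.
\end{lemma}

\begin{proof}
Let $A$ be the continuous inverse of~$T$. The inverse of $T'$ equals $A_{t\wedge\zeta}$ for $t\leq\tau$ and is continued by shifts. It is adapted, so all $T'_s$ are stopping times. On $\{s<S\}$, property~\eqref{eq:i2} for $T'$ follows from the same property for $T$ and from~\eqref{eq:p1}. If $s$ lies in a later cycle, condition on the past at the beginning of that cycle and apply this to the shifted noise.

The variable $S$ is exponential with parameter~$q$. By~\eqref{eq:p1}, $K'$ is independent of the event $\{S>s\}$. Conditionally on $\{S\leq s\}$, both $Y_{S-}$ and $Y'_s-Y'_S$ tend to zero in probability as $s\downarrow0$. Hence
$$
\EE e^{i\langle u,Y'_s\rangle}=\EE\big(e^{i\langle u,Y_s\rangle};S>s\big)+qs\,\EE e^{i\langle u,K'\rangle}+o(s).
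$$
It remains to subtract the same formula for $Y$ and~$K$.
\end{proof}

The choice of $\tau$ can be randomised as follows. Enlarge the noise by an independent Poisson measure on $(0,\infty)^2$ with Lebesgue intensity. Let $M$ be the smallest second coordinate of its points in the time interval $(T_{S-},\zeta]$. Then $V=\exp(-(\zeta-T_{S-})M)$ is uniform on $[0,1]$, independent of the original noise and $\cF_\zeta$-measurable, and $V=V\circ\theta_{T_s}$ on $\{s<S\}$. We call $V$ an \emph{auxiliary variable}.

%=======
\subsection{Embedding of a Process with Finitely Many Jump Sizes}
\label{par:fin}
Let $\lambda$ be a finite measure on $(0,1]$. Consider a Poisson process of \emph{marks} $(t,r)$ with intensity $dt\,\lambda(dr)$, independent of~$B$. The \emph{$\lambda$-system} is the right-continuous process $(Z,\rho)$ that evolves by the following rules.
\begin{enumerate}[(a)]
\item While $\rho=0$, we have $Z=0$ and the system is \emph{idle}. While $\rho>0$, it is \emph{busy} and $dZ=dB$.
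\item At a mark $(t,r)$, the \emph{radius} $\rho$ is replaced by $\rho\vee r$.
\item When a busy system reaches $|Z|=\rho$, it \emph{exits}, that is, it jumps to $(0,0)$.
\end{enumerate}
Start the system at $(0,0)$, take $v>0$ and put
\begin{equation}
\label{eq:p2}
A_t=\frac1v\int_0^t1_{\{\rho_u=0\}}\,du,\qquad T_s=\inf\{t:A_t>s\}.
\end{equation}
The system is idle at each $T_s$, so $T$ is regenerative. By the strong Markov property, $B_T$ is the sum of a Brownian motion with variance $v$ and an independent compound Poisson process. The jumps are the increments of $B$ over the busy periods, and they occur at rate $v\lambda((0,1])$.

Conversely, let $v>0$, $1\geq r_1>\dots>r_J>0$ and $a_1,\dots,a_J\geq0$ be given. For $0\leq j\leq J$, let $m_j\geq0$ be the unique solution of
\begin{equation}
\label{eq:p3}
vm_j+\sum_{i>j}a_i\big(\cosh(r_i\sqrt{2m_j})-1\big)=\sum_{i\leq j}a_i.
\end{equation}
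Then $0=m_0\leq m_1\leq\dots\leq m_J$. Since $\cosh x-1\geq x^2/2$,
\begin{equation}
\label{eq:p4}
m_j\leq\frac{\sum_{i\leq j}a_i}{v+\sum_{i>j}a_ir_i^2}.
\end{equation}

\begin{lemma}
\label{lem:law}
For $\lambda=\sum_j(m_j-m_{j-1})\delta_{r_j}$, the L\'evy measure of $B_T$ is $\frac12\sum_ja_j(\delta_{r_j}+\delta_{-r_j})$.
\end{lemma}

\begin{proof}
The L\'evy measure is symmetric. Let $b_i$ be its mass on $\{\pm r_i\}$, and fix $0\leq j<J$. On the time scale of $B_T$, the busy periods that start with a radius $r_i$, $i>j$, occur at rate $v(m_J-m_j)$. Let $\ell$ and $R$ be the length and the final radius that such a period would have if the marks of radii $r_1,\dots,r_j$ were deleted. Those marks arrive independently at rate $m_j$. So, given $(\ell,R)$, the actual final radius is $R$ with probability $e^{-m_j\ell}$, and otherwise it is one of $r_1,\dots,r_j$. Optional stopping for the martingale $e^{-m_jt}\cosh(\sqrt{2m_j}\,B_t)$ gives $\EE e^{-m_j\ell}\cosh(\sqrt{2m_j}\,R)=1$. Therefore
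$$
\sum_{i>j}b_i\cosh(r_i\sqrt{2m_j})=v(m_J-m_j),\qquad0\leq j<J.
$$
This triangular system has only one solution. As $vm_J=\sum_ia_i$, equation~\eqref{eq:p3} says that $(a_i)$ solves it.
\end{proof}

%=======
\subsection{Stability}
\label{par:stab}
We fix the constants
$$
\beta=0.13,\qquad\gamma=0.01,\qquad\kappa=\frac{2\beta}{1-\gamma},
$$
and write $C$ for absolute constants in this subsection. Assume that
\begin{equation}
\label{eq:p5}
\lambda([r,1])\leq\beta r^{-2},\qquad0<r\leq1.
\end{equation}
Integration by parts then gives, for $0<\rho\leq1$,
\begin{equation}
\label{eq:p6}
\int_{(0,\rho)}r^3\,\lambda(dr)\leq3\beta\rho,\qquad
\int_{[\rho,1]}r^{1+\gamma}\,\lambda(dr)\leq\kappa\rho^{\gamma-1}.
\end{equation}

\begin{lemma}
\label{lem:stab}
Consider two $\lambda$-systems driven by the same Brownian motion and the same marks, started at $(z,\rho)$ and $(z,\rho')$ with $\rho'<\rho\leq1$. Under~\eqref{eq:p5}, their first coordinates satisfy
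$$
\EE\int_0^\infty|Z_t-Z'_t|\,dt\leq C\rho^{2+\gamma}.
$$
\end{lemma}

\begin{proof}
We divide time into \emph{rounds}. At the start of a round the radii differ. Call the system with the larger radius the \emph{leader} and the other one the \emph{follower}. Within a round we measure time from its start, write $Z$ for the leader and $Z'$ for the follower, and denote the initial state of the leader by $(z,\rho)$. Let $\chi$ be the first time at which the leader exits or a mark of radius at least $\rho$ arrives. In the former case the round ends at~$\chi$. In the latter case the two radii become equal, and the round goes on until one of the systems exits.

At the end of a round at least one system is idle. If both are, they agree from then on. Otherwise the next round starts. Only finitely many rounds end in a bounded time interval, since the marks have finite rate. If one system is idle and the other is at $(z,\rho)$, we give the pair the \emph{weight}
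$$
G=\rho^\gamma(\rho^2-z^2).
$$
Consider a round in which the follower starts idle. Let $G$ be its initial weight and $G_1$ its final weight. We shall prove that
\begin{equation}
\label{eq:p7}
\EE G_1\leq0.97\,G,\qquad\EE\int_{\text{round}}|Z_t-Z'_t|\,dt\leq CG.
\end{equation}

(1) \emph{The time before $\chi$.} By It\^o's formula, $\EE\chi\leq\rho^2-z^2$ and
$$
\EE\int_0^\chi|Z_t|\,dt\leq\frac{\rho^3-|z|^3}3\leq\frac\rho2(\rho^2-z^2).
$$
Whenever the follower is busy before $\chi$, its radius $r<\rho$ was set by a mark in this round, and since that mark $Z'$ has moved with $B$ inside $(-r,r)$. Each mark thus contributes at most $r^3/3$ to $\EE\int_0^\chi|Z'_t|\,dt$. By the compensation formula and~\eqref{eq:p6}, the total is at most $\beta\rho\,\EE\chi$. Hence
\begin{equation}
\label{eq:p8}
\EE\int_0^\chi|Z_t-Z'_t|\,dt\leq\Big(\frac12+\beta\Big)\rho(\rho^2-z^2).
\end{equation}

(2) \emph{A mark of radius $r\geq\rho$ arrives at $\chi$.} For the rest of the round the distance $D=|Z-Z'|$ is constant. Let $R$ be the common radius at the end, and condition on $\cF_\chi$. By It\^o's formula, the expected time spent in this part of the round with radius below $u$ is at most $\EE(R\wedge u)^2$. Therefore $\PP(R\geq u)\leq\beta u^{-2}\EE(R\wedge u)^2$ for $u>r$, and
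$$
\EE R^{1+\gamma}\leq r^{1+\gamma}+\beta(1+\gamma)\int_0^\infty u^{\gamma-2}\,\EE(R\wedge u)^2\,du
=r^{1+\gamma}+\kappa\,\EE R^{1+\gamma}.
$$
As $R\leq1$, we obtain $\EE R^{1+\gamma}\leq r^{1+\gamma}/(1-\kappa)$. When one system exits, the other is at distance $D$ from the point of exit, so $G_1\leq2DR^{1+\gamma}$. We now remove the conditioning. The compensation formula, \eqref{eq:p6} and~\eqref{eq:p8} show that the present case contributes to $\EE G_1$ at most
\begin{equation}
\label{eq:p9}
\frac{2\kappa\rho^{\gamma-1}}{1-\kappa}\,\EE\int_0^\chi|Z_t-Z'_t|\,dt
\leq\frac{(1+2\beta)\kappa}{1-\kappa}\,G\leq0.45\,G.
\end{equation}
The conditional expected duration of this part is at most $\EE R^2\leq\EE R^{1+\gamma}$. So~\eqref{eq:p9} also bounds the expected integral of $|Z-Z'|$ over it. Together with~\eqref{eq:p8} this proves the second inequality in~\eqref{eq:p7}.

(3) \emph{The leader exits at $\chi$.} If the follower is busy at that moment, its radius was set by a mark $(t,r)$ with $t<\chi$ and $r<\rho$. Suppose that the exit is through $+\rho$, and put $x=\rho-Z_t$, $y=Z'_t$. After time $t$ the Brownian motion has to rise by $x$ before it falls by $r+y$, and we need $y+x<r$. Given $\cF_t$, the contribution of this mark to $G_1$ therefore has expectation at most
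$$
\frac{r+y}{r+y+x}\,r^\gamma\big(r^2-(y+x)^2\big)^+=r^\gamma(r+y)(r-y-x)^+\leq\rho^\gamma\varphi_r(x),
$$
where $\varphi_r(x)=((r-x/2)^+)^2$. An exit through $-\rho$ is treated in the same way. We have $\int_0^\infty\varphi_r(x)\,dx=2r^3/3$, and the Green function of $(-\rho,\rho)$ with pole $z$ is bounded by $(\rho^2-z^2)/\rho$. Summing over the marks, we see that this case contributes to $\EE G_1$ at most
$$
\rho^\gamma\int_{(0,\rho)}\EE\int_0^\chi\big(\varphi_r(\rho-Z_t)+\varphi_r(\rho+Z_t)\big)\,dt\,\lambda(dr)
\leq\frac{4G}{3\rho}\int_{(0,\rho)}r^3\,\lambda(dr)\leq4\beta G.
$$
Since $0.45+4\beta=0.97$, this completes the proof of~\eqref{eq:p7}.

In the first round the follower need not start idle. There we use $\EE\int_0^\chi|Z_t-Z'_t|\,dt\leq2\rho^3$ instead of~\eqref{eq:p8}, and $G_1\leq\rho^{2+\gamma}$ in case~(3). The expected final weight and the expected integral for that round are then at most $C\rho^{2+\gamma}$. The lemma follows from~\eqref{eq:p7} and the strong Markov property by summing a geometric series.
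\end{proof}

\begin{lemma}
\label{lem:delete}
Let $\lambda=\lambda'+\lambda''$ satisfy~\eqref{eq:p5}, with $\lambda''$ carried by $(0,\delta]$. Split the marks accordingly into two independent Poisson processes. Let $Z$ be driven by all marks and $Z'$ by the $\lambda'$-marks only, both starting idle. Then
$$
\EE\int_0^t|Z_u-Z'_u|\,du\leq Ct\delta^\gamma.
$$
\end{lemma}

\begin{proof}
List the $\lambda''$-marks chronologically as $(t_k,r_k)$. Let $Z^{(k)}$ be driven by the $\lambda'$-marks and the first $k$ of the $\lambda''$-marks. The systems number $k-1$ and $k$ agree before $t_k$. At $t_k$ they can differ only in their radii, and then the larger one is $r_k$. Afterwards they are $\lambda'$-systems with the same input. By Lemma~\ref{lem:stab} and the triangle inequality, the expectation in question is at most $Ct\int r^{2+\gamma}\lambda''(dr)$. By~\eqref{eq:p5}, the last integral does not exceed $\beta(2+\gamma)\delta^\gamma/\gamma$.
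\end{proof}

%=======
\subsection{Passage to the Limit}
\label{par:lim}
Let $\sigma=0$. We first assume that $\mu=0$, that $\nu$ is carried by $(-1,1)$ and that
\begin{equation}
\label{eq:p10}
x^2\nu(|y|\geq x)\leq0.128\,F(x)\quad\text{for all }x>0.
\end{equation}
Then $F(2x)\leq F(x)+4x^2\nu(|y|\geq x)\leq1.52\,F(x)$, whence
\begin{equation}
\label{eq:p11}
F(x)/x\to\infty\quad\text{as }x\downarrow0.
\end{equation}

For an integer $n$, apply Lemma~\ref{lem:law} with $J=n^2$ and
$$
r_j=e^{-j/n},\qquad a_j=r_j^{-2}\big(F(r_{j-1})-F(r_j)\big),\qquad v=v_n=F(r_J).
$$
Denote the resulting objects by $\lambda_n$, $Z^n$, $A^n$, $T^n$, and the L\'evy measure of $B_{T^n}$ by $\nu_n$. The measures $v_n\delta_0+y^2\nu_n(dy)$ have the same mass as $y^2\nu(dy)$ and converge weakly to it. Hence $B_{T^n_s}\to X_s$ in law, and $\EE T^n_s=s\int y^2\nu(dy)$. By~\eqref{eq:p4}, $m_j\leq e^{2/n}\nu(|y|\geq r_j)/F(r_j)$. So $\lambda_n$ satisfies~\eqref{eq:p5} for large~$n$, and we consider only such~$n$.

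We realise all the systems on one noise, in which $\xi$ has Lebesgue intensity on $(0,\infty)^2$. In the $n$th system a point $(t,m)$ of $\xi$ is a mark of radius $R_n(m)$, where $R_n=r_j$ on $(m_{j-1},m_j]$ and $R_n=0$ on $(m_J,\infty)$. Marks of radius zero have no effect. The functions $R_n$ are nonincreasing, and $R_n(m)\leq1\wedge\sqrt{\beta/m}$. By Helly's theorem we may assume that they converge pointwise.

Let $Z^{n,k}$ be the $n$th system with the points $m>k$ deleted. Lemma~\ref{lem:delete} gives
$$
\EE\int_0^t|Z^n_u-Z^{n,k}_u|\,du\leq Ctk^{-\gamma/2}.
$$
For fixed $k$, only finitely many marks fall in $[0,t]$. Their times do not depend on $n$ and their radii converge. In the system with the limiting radii, a.s. no exit takes place at the time of a mark, and $B$ crosses each exit level immediately after reaching it. By induction over the marks, the ends of the busy periods converge. (A mark of limiting radius zero can only create a period whose length tends to zero.) Thus $Z^{n,k}_u$ converges boundedly, a.s. for almost all~$u$. We conclude that $(Z^n)$ is a Cauchy sequence in $L^1([0,t]\times\Omega)$ for every~$t$.

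We now recover the clock $A^n$ from~$Z^n$. Fix $0<x<1$ and put
$$
f(z)=(1-|z|/x)^+,\qquad I^n(t)=\int_0^tf(Z^n_u)\,du.
$$
Let $\Phi''=2f$ with $\Phi(0)=\Phi'(0)=0$. By It\^o's formula, the subordinator $I^n(T^n_s)$ has mean $c_ns$, where
$$
c_n=v_n+\int\Phi\,d\nu_n\longrightarrow\int\Phi\,d\nu\geq\tfrac23F(x).
$$
The Green function of $(-1,1)$ is at most one. So from any moment of a busy period, the expected integral of $f(Z^n)$ over the rest of that period is at most $\int f=x$. The second moment of a jump of $I^n(T^n)$ is therefore at most $2x$ times its mean, and Doob's inequality yields
$$
\limsup_{n\to\infty}\EE\sup_{u\leq s}\Big|\frac{I^n(T^n_u)}{c_n}-u\Big|^2\leq\frac{12xs}{F(x)}.
$$
On $\{A^n_t\leq s\}$ this supremum dominates $|I^n(t)/c_n-A^n_t|^2$. Moreover,
$$
\PP(A^n_t>s)\leq\PP\Big(|B_{T^n_s}|\leq\max_{u\leq t}|B_u|\Big).
$$
The upper limit of the right-hand side in $n$ tends to zero as $s\to\infty$, by the central limit theorem for~$X$. For fixed $x$ the sequence $I^n(t)/c_n$ converges in probability, because $f$ is Lipschitz. Letting $x\downarrow0$ and using~\eqref{eq:p11}, we see that $A^n_t$ converges in probability.

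Along a subsequence, $A^n_t$ converges a.s. to some $A_t$ for all rational~$t$. Put $T_s=\inf\{t\in\mathbb Q_+:A_t>s\}$. Then $T^n\to T$ at all continuity points of $T$, and $T$ is finite by Fatou's lemma. By Lemma~\ref{lem:closed}, $T$ is a regenerative time change that embeds~$X$.

Let us check that $T$ has no drift. A busy period with final radius $R$, stopped when $|Z^n|$ reaches $x$, has expected length at most $\EE(R\wedge x)^2$. It is stopped only if $R\geq x$. Hence, for $p>0$,
$$
-\log\EE e^{-pT^n_1}\leq p\Big(v_n+\int(y^2\wedge x^2)\,\nu_n(dy)\Big)+x^{-2}\int y^2\,\nu(dy).
$$
Let $n\to\infty$, divide by $p$ and let $p\to\infty$. The drift of $T$ is at most $\int(y^2\wedge x^2)\,\nu(dy)$ for every $x>0$, so it is zero.

Finally we drop the additional assumptions. Moving the part of $\nu$ outside a small interval into $\mu$, we may assume that $\nu$ is carried by $(-1,1)$ and satisfies~\eqref{eq:p10} with the constant $0.126$. By~\eqref{eq:p11}, $\nu$ is infinite. Choose $x_1>0$ such that the restriction $\nu_1$ of $\nu$ to $\{|y|\geq x_1\}$ has mass greater than $100\,\mu(\bbR)$. The measure $\nu+\nu_1/100$ satisfies~\eqref{eq:p10}; let $T$ embed the corresponding symmetric process. We apply Lemma~\ref{lem:restart} with $\Gamma=(0,\infty)\times\{|y|\geq x_1\}$ and $\zeta=T_S$, so that $q=1.01\,\nu_1(\bbR)$. From an auxiliary variable we produce a variable $U$ with law $q^{-1}(\nu_1+\mu+c\delta_0)$, where $c>0$ makes the mass equal to one. Let $\tau$ be the first time $t\geq T_S$ with $B_t=B_{T_{S-}}+U$. Then $T$ restarted at $\tau$ has no drift and embeds~$X$. Part~(i) of Theorem~\ref{th:i1} now follows from Theorem~\ref{th:i2}.\qed

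%=======
\section{Removing the Poisson Noise}
\label{sec:rem}
In this section we prove Theorem~\ref{th:i2}. From Section~\ref{sec:p} we need only the preliminaries. It is a familiar idea that randomised decisions can be imitated by using fine details of the observations, see~\cite{DWW}. Here the imitation has to respect both~\eqref{eq:i2} and the exact law of~$X$. The absence of a drift makes this possible: most of the time is spent in long gaps of the range of $T$, and within such a gap we can imitate the noise without looking at the path before the gap.

\subsection{Imitation of a Poisson Measure}
\label{par:imit}
Let $C\subset E$ with $0<\Lambda(C)<\infty$, and let $a,t_0,\delta>0$. We use three parameters $b\leq a/2$, $h\leq a/6$ and~$L$.

Call $u\geq2h$ a \emph{candidate} if the maximum of $B$ over $[u-2h,u]$ is attained at $u-h$. Successive candidates are stopping times, and a.s. they are more than $h$ apart. They form a stationary point process on $[2h,\infty)$ with dependence range $2h$. By scaling, its intensity is $c/h$ for a constant $c>0$. The \emph{key} of a candidate $u$ is the integer $\lfloor L(B_{u+h}-B_u)\rfloor$.

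Let $H=(H_j)_{j\in\bbZ}$ be independent Poisson measures on $(0,b]\times C$ with intensity $\frac h{cb}\,dt\,\Lambda(de)$, independent of the noise. Each candidate $u$ whose key $j$ has not occurred before emits the points of $H_j$, delayed by $u+h$. Let $\eta^H(B)$ consist of all the emitted points. For fixed $H$, this point measure is adapted to~$B$. For fixed $B$ and random $H$, it is a Poisson measure with intensity $f_B(t)\,dt\,\Lambda(de)$, where $f_B$ is bounded.

The increments $B_{u+h}-B_u$ at the successive candidates are independent normal variables. So for large $L$ the keys in a bounded time interval are distinct with high probability. Let first $L\to\infty$, then $h\to0$, and then $b\to0$. By the law of large numbers for the candidates, $\EE\int_0^{t_0}|f_B(t)-1|\,dt\to0$. The total variation distance between the laws of two Poisson measures is at most the $L^1$-distance between their intensities. We can therefore fix the parameters so that the following holds.
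\begin{enumerate}[(A)]
\item On an extension of the space, there is a Poisson measure $\eta^*$ on $(0,\infty)\times C$ with intensity $dt\,\Lambda(de)$, independent of the noise, which agrees with $\eta^H(B)$ up to time $t_0$ with probability at least $1-\delta$.
\item For two independent Brownian motions, the keys of all their candidates in $[0,t_0]$ are distinct with probability at least $1-\delta$.
\end{enumerate}
Since $3h+b\leq a$, we also have a pathwise property.
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item Suppose that the keys of $B$ in $[0,t_0]$ are distinct, and let $t\geq0$. Then the measure $\eta^H(\theta_tB)$, delayed by $t$, is dominated by $\eta^H(B)$ on $(t,t_0]$ and agrees with it on $(t+a,t_0]$.
\end{enumerate}

\subsection{The Approximation Step}
Call a regenerative time change \emph{admissible} if it has no drift and embeds~$X$.

\begin{lemma}
\label{lem:step}
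Let $T$ be admissible and $K,\eps_0>0$. Let $G(B,T)$ be a bounded Borel function that is Lipschitz in $T\in\cA$, uniformly in~$B$. Then there are an admissible $T'$, for an enlarged noise, and an $\cA$-valued Borel function $g$ such that
$$
\EE\big[G(B,T')+K\,d(T',g(B))\big]<\EE G(B,T)+\eps_0.
$$
\end{lemma}

\begin{proof}
Fix $\eps>0$.

(1) \emph{Choice of the part of the noise to be replaced.} Since $T$ is a measurable function of $W$, there is a set $C\subset E$ with $0<\Lambda(C)<\infty$ such that the restriction $\eta$ of $\xi$ to $(0,\infty)\times C$ satisfies
$$
\EE\,d(T,g_0(B,\eta))<\eps
$$
for some Borel function $g_0$ that depends on a bounded time interval only. (If $\Lambda=0$, there is nothing to prove.) Take $s_0$ with $e^{-s_0}<\eps$. Let $\Pi$ be the L\'evy measure of $T$, and choose $a>0$ such that $q:=\Pi([a,\infty))>0$ and
\begin{equation}
\label{eq:r1}
2s_0\Lambda(C)\int(\ell\wedge a)\,\Pi(d\ell)<\eps.
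\end{equation}
Let $S$ be the time of the first jump of $T$ of size at least~$a$. Put $\zeta=T_{S-}+a$; this is the first time at which the inverse of $T$ has been constant for a duration~$a$. Let $\pi$ be the law of $U=B_{T_S}-B_{\zeta-a}$.

(2) \emph{Resampling within cells.} Divide $\bbR$ into \emph{cells} $[i/N,(i+1)/N)$. For a cell $I$ with $\pi(I)>0$, let $Q(I,\cdot)$ be the quantile function of $\pi(\cdot\,|\,I)$. Take an auxiliary variable $V$, let $I_0$ be the cell of $U$, and put
$$
\tau^N=\inf\{t\geq T_S:B_t=B_{\zeta-a}+Q(I_0,V)\}.
$$
Let $T^N$ be $T$ restarted at $\tau^N$. Since $Q(I_0,V)$ has law $\pi$, Lemma~\ref{lem:restart} shows that $T^N$ is admissible. As $N\to\infty$, $\tau^N\to T_S$ in probability. By Lemma~\ref{lem:shift} and induction, each cycle of $T^N$ converges in probability to the corresponding cycle of~$T$. We may thus fix $N$ with $\EE\,d(T^N,T)<\eps$.

Next fix $t_0$ such that $\PP(T^N_{s_0}>t_0)<\eps$ and $g_0$ depends only on $[0,t_0]$. Construct $\eta^H$ as in Section~\ref{par:imit}, with a value of $\delta$ to be chosen below.

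(3) \emph{The new time change.} Let $\wh W$ be obtained from $W$ by replacing $\eta$ on $(\zeta,\zeta+t_0]$ with $\eta^H(\theta_\zeta B)$, delayed by~$\zeta$. When $H$ is random, the new part is conditionally a Poisson measure with bounded intensity. So the law of $\wh W$ is absolutely continuous with respect to that of~$W$. By Fubini's theorem, any countable family of almost sure identities for $W$ holds for $\wh W$ as well, for almost every fixed~$H$.

For almost every $H$, therefore, $\wh\tau:=T_S(\wh W)$ is well defined and finite. It is a stopping time, because $\wh W$ up to time $t$ is determined by $W$ up to time~$t$. The inverses of $T(W)$ and $T(\wh W)$ agree up to $\zeta$, so $\wh\tau\geq\zeta$. On $\{s<S\}$, the operation $W\mapsto\wh W$ commutes with $\theta_{T_s}$. Hence $\wh\tau$ satisfies~\eqref{eq:p1} for rational $s$, and then for all $s$ by Lemma~\ref{lem:shift}.

For such a fixed $H$, let $\wh I$ be the cell of $B_{\wh\tau}-B_{\zeta-a}$. Put $\pi^H(I)=\PP(\wh I=I\,|\,H)$ and
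$$
\Delta(H)=\sum_I\big(\pi(I)-\pi^H(I)\big)^+.
$$
Using a second auxiliary variable, choose a cell $I'$ that takes each value $I$ with probability $\pi(I)$ and differs from $\wh I$ with probability $\Delta(H)$. Let $T'$ be $T$ restarted at
$$
\tau'=\inf\{t\geq\wh\tau:B_t=B_{\zeta-a}+Q(I',V)\}.
$$
The variable $Q(I',V)$ has law $\pi$. By Lemma~\ref{lem:restart}, $T'$ is admissible for almost every~$H$. We also put $g(B)=g_0(B,\eta^H(B))$.

(4) \emph{The cell is rarely changed.} Construct $\wh W$ from two independent copies of $W$ with the same random~$H$. By (A) and~(B), the law of the resulting pair is within $3\delta$, in total variation, of the law of two independent copies of~$W$. So for each cell $I$, the first two moments of $\pi^H(I)$ are within $3\delta$ of $\pi(I)$ and $\pi(I)^2$. It follows that $\EE(\pi^H(I)-\pi(I))^2\leq9\delta$, and
$$
\EE\Delta(H)\leq\sum_I\pi(I)\wedge3\sqrt\delta.
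$$
Choose $\delta<\eps$ so small that $(1+qs_0)\,\EE\Delta(H)<\eps$.

(5) \emph{Comparison.} Let $H$ be random and $\eta^*$ as in~(A). Let $W^*$ be the enlarged noise with $\eta$ replaced by $\eta^*$, and $T^*=T^N(W^*)$. Then $(B,\eta^*,T^*)$ has the law of $(B,\eta,T^N)$. Consider the set
$$
\mathcal Y=\big\{0<t\leq T^*_{s_0}:\ t-\sup\{T^*_s:T^*_s<t\}\leq2a\big\}.
$$
As $T^*$ has no drift, the Lebesgue measure of $\mathcal Y$ is $\sum_{s\leq s_0}(T^*_s-T^*_{s-})\wedge2a$. By Lemma~\ref{lem:restart} and~\eqref{eq:r1}, its mean is less than $\eps/\Lambda(C)$. The set $\mathcal Y$ is predictable for $W^*$ and independent of~$\eta$. For each $H$, the expected number of cycles of $T'$ begun by time $s_0$ is $1+qs_0$. So with probability at least $1-6\eps$ all of the following hold:
\begin{enumerate}[(a)]
\item $T^*_{s_0}\leq t_0$;
\item $\eta^*=\eta^H(B)$ up to time $t_0$, and the keys in $[0,t_0]$ are distinct;
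\item neither $\eta$ nor $\eta^*$ has a point at a time in $\mathcal Y$;
\item $I'=\wh I$ in every cycle of $T'$ begun by time~$s_0$.
\end{enumerate}
We claim that then $T'=T^*$ on $[0,s_0]$. Suppose that the two have agreed so far and both begin a cycle at the Brownian time~$t$. Let $\zeta^*$ be the time $\zeta$ of this cycle for $T^*$. In what follows we look only at times up to $T^*_{s_0}$. The interval $(t,\zeta^*+a]$ lies in $\mathcal Y$, so $\eta$ and $\eta^*$ both vanish on it. Hence the cycle of $T'$ has the same time~$\zeta$. By (b) and~(C), the measure that replaces $\eta$ in this cycle vanishes on $(\zeta^*,\zeta^*+a]$ and agrees with $\eta^*$ afterwards. In other words, the noise $\wh W$ of the cycle agrees with $\theta_tW^*$. By~(d), and since $V$ is the same, the two cycles coincide. The claim follows by induction.

On the above event we thus have $d(T',T^*)<\eps$ and $g(B)=g_0(B,\eta^*)$. Consequently, with $H$ random,
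$$
\EE\big[G(B,T')+K\,d(T',g(B))\big]\leq\EE G(B,T)+C_1\eps,
$$
where $C_1$ depends only on $G$ and~$K$. The same bound holds conditionally on $H$ for a set of values of $H$ of positive probability. It remains to take $\eps<\eps_0/C_1$ and to fix one of these values for which $T'$ is admissible.
\end{proof}

\subsection{Proof of Theorem~\protect\ref{th:i2}}
Start from the given time change $T^0$. By induction we find admissible time changes $T^k$ and functions $g_k$ such that
$$
\sum_{i=1}^k2^i\,\EE\,d(T^k,g_i(B))<1.
$$
To pass from $k$ to $k+1$, apply Lemma~\ref{lem:step} with $G(B,T)=\sum_{i\leq k}2^id(T,g_i(B))$ and $K=2^{k+1}$. We regard all the $T^k$ as defined on one noise, which contains the countably many enlargements.

For $i\leq k$ we have $\EE\,d(g_i(B),g_k(B))\leq2^{-i}+2^{-k}$. Hence $g_k(B)$ and $T^k$ converge in probability to the same $\cA$-valued limit $T$, which is a function of~$B$. By Lemma~\ref{lem:closed}, $T$ is a regenerative time change that embeds~$X$. The event $\{T_s\leq t\}$ belongs to $\cF_t$ and is determined by~$B$. As the increments of $B$ after $t$ are independent of $\cF_t$, this event is determined, up to a null set, by $(B_u)_{u\leq t}$. So $T$ is a time change in the natural filtration.\qed

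\begin{remark}
The assumption that $T$ has no drift cannot be omitted. For $\lambda\neq0$, the time change~\eqref{eq:p2} is regenerative and embeds a process with jumps and a Brownian component. By Theorem~3.2 in~\cite{VW}, this process has no regenerative embedding in the natural filtration.
\end{remark}

%=======
\section{Examples}
\label{sec:ex}
In the examples below $\sigma=0$ and $\mu$ is arbitrary. In each of them Theorem~\ref{th:i1} gives a regenerative embedding in the natural filtration.

\begin{example}[Regularly varying tails]
Let $\nu(|y|\geq x)$ be regularly varying at zero with index $-\alpha$. By Karamata's theorem, the ratio in~\eqref{eq:i1} tends to $(2-\alpha)/\alpha$. So the theorem applies for $16/9\leq\alpha\leq2$, whether or not $\nu$ has a density.
\end{example}

\begin{example}[Semistable processes with dyadic jumps]
Let
$$
\nu=\sum_{k\in\bbZ}2^{\alpha k}\big(\delta_{2^{-k}}+\delta_{-2^{-k}}\big).
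$$
The left-hand side of~\eqref{eq:i1} equals $(2^{2-\alpha}-1)/(1-2^{-\alpha})$, which is less than $1/8$ for $15/8\leq\alpha<2$. These processes are not time changes of $B$ by an independent subordinator, since that would force $\nu$ to be absolutely continuous.
\end{example}

\begin{example}[Arbitrarily sparse jump sizes]
Take any sequence with $0<x_{k+1}\leq x_k/2$, and let
$$
\nu=\sum_{k\geq1}(kx_k)^{-2}\big(\delta_{x_k}+\delta_{-x_k}\big).
$$
For $x\in(x_{k+1},x_k]$ the ratio in~\eqref{eq:i1} is $O(1/k)$. The process is attracted to the normal law at small times, and it can be embedded. By part~(ii) of Theorem~\ref{th:i1}, this becomes impossible as soon as an independent Brownian motion is added, however small its variance.
\end{example}

\begin{thebibliography}{9}

\bibitem{DoneyMaller}
R.~A. Doney and R.~A. Maller.
\newblock Stability and attraction to normality for {L}\'evy processes at zero and at infinity.
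\newblock {\em J. Theoret. Probab.}, 15(3):751--792, 2002.

\bibitem{DWW}
A.~Dvoretzky, A.~Wald, and J.~Wolfowitz.
\newblock Elimination of randomization in certain statistical decision procedures and zero-sum two-person games.
\newblock {\em Ann. Math. Statist.}, 22:1--21, 1951.

\bibitem{GU}
A.~Gushchin and M.~Urusov.
\newblock Processes that can be embedded in a geometric {B}rownian motion.
\newblock arXiv:1310.1172, 2013.

\bibitem{Monroe:72}
I.~Monroe.
\newblock On embedding right continuous martingales in {B}rownian motion.
\newblock {\em Ann. Math. Statist.}, 43:1293--1311, 1972.

\bibitem{Monroe:78}
I.~Monroe.
\newblock Processes that can be embedded in {B}rownian motion.
\newblock {\em Ann. Probability}, 6(1):42--56, 1978.

\bibitem{Simon}
T.~Simon.
\newblock Subordination in the wide sense for {L}\'evy processes.
\newblock {\em Probab. Theory Related Fields}, 115:445--477, 1999.

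\bibitem{Skorokhod}
A.~V. Skorokhod.
\newblock {\em Studies in the theory of random processes}.
\newblock Addison-Wesley, Reading, Mass., 1965.

\bibitem{VW}
M.~Vidmar and J.~Warren.
\newblock Can {L}\'evy processes be embedded into {B}rownian motion without extra randomness?
\newblock arXiv:2612.33180, 2026.

\bibitem{Warren}
J.~Warren.
\newblock Branching processes, the {R}ay--{K}night theorem, and sticky {B}rownian motion.
\newblock In {\em S\'eminaire de Probabilit\'es XXXI}, volume 1655 of {\em Lecture Notes in Math.}, pages 1--15. Springer, Berlin, 1997.

\end{thebibliography}
\end{document}
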